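\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\HH{\mathbb{H}}
\def\EE{\mathbb{E}}
\def\Tt{\mathrm{T}}
\def\Pp{\mathcal{P}}
\def\Aa{\mathcal{A}}
\def\Ll{\mathcal{L}}
\def\Ee{\mathcal{E}}
\def\Kk{\mathcal{K}}
\def\Cc{\mathcal{C}^{1,1}}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\centerline{\textbf{Ma\~n\'e's conjecture fails in infinite-dimensional weak KAM theory}}

\vskip .5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
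\end{center}
\centerline{Abstract}
\vskip .5cm

We study the action-minimizing motions of infinitely many indistinguishable particles on a torus, for many-body potentials with the $C^2$ topology. For a dense set of potentials there is only one such motion; it is periodic and consists of finitely many point masses. For a generic potential, however, no minimizing motion is periodic, unless all the particles are at rest or all of them coincide. Hence Ma\~n\'e's conjecture, which holds in the $C^2$ topology in finite dimensions, is false for Vlasov systems.

\vskip .5cm
\leftline{Keywords: weak KAM theory, Ma\~n\'e's conjecture, Vlasov equation, Wasserstein space}
\leftline{MSC2020 number: 37J51, 49L25, 49Q22, 35Q83}

\section{Introduction}

In this paper, we ask what the minimizing invariant sets of a typical system of infinitely many indistinguishable particles on the torus $\Tt^d$ look like. In finite dimensions, the expected answer is \textit{Ma\~n\'e's conjecture} \cite{Man}: after a generic potential is added to the Lagrangian, the minimizing measure sits on one periodic orbit or equilibrium. We decide this question for infinite systems in the $C^2$ topology. Periodic minimizers turn out to be dense but not generic.

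Weak KAM theory for infinite systems was founded by Gangbo and Tudorascu \cite{GT1,GT2}, with the Vlasov equation as the main example. Bessi \cite{Bes} constructed the Aubry set and minimizing measures for $d=1$. Gomes and Nurbekyan \cite{GN} used random variables to obtain calibrated curves on $\RR$, an invariant set, and invariant minimizing measures for every $d$. Later work treats potential mean-field games with diffusion \cite{CM}, homogenization \cite{DEHZ}, and the long-time limit of the Hamilton-Jacobi equation \cite{BZ}. These works do not describe the dynamics on the minimizing set of a typical system.

In finite dimensions, Figalli and Rifford \cite{FR} proved that periodic Aubry sets are $C^1$-dense. Surfaces were treated in the $C^2$ topology in \cite{CFR,Con}. Very recently, Du, Su and Thieullen \cite{DST} proved the conjecture in the $C^2$ topology on every closed manifold.

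Infinite systems differ from finite ones in two respects. Firstly, a minimizer may be diffuse, and an optimal motion of $N$ particles can usually be improved by splitting the particles. Discreteness theorems are known for certain static interaction energies \cite{BGMPV,CFP}, but we know of none for moving minimizers. Secondly, the masses of clusters of particles are additional degrees of freedom. Transferring a mass $m$ from one cluster to another moves the system by a Wasserstein distance of order $\sqrt m$. We will see that this square root destroys the stability of periodic minimizers.

For every $d\geq1$, we prove the following:
\begin{itemize}
\item[i.] After an arbitrarily small perturbation, all minimizers consist of finitely many particles.
\item[ii.] For a dense set of smooth potentials, there is a single minimizer, and it is periodic.
\item[iii.] For a generic potential, there is no periodic minimizer, apart from two trivial cases.
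\end{itemize}

\subsection{Main results and the outline of the paper}

Let $I=[0,1]^d$ and $\HH=L^2(I;\RR^d)$. Let $\Pp$ be the space of probability measures on $\Tt^d=\RR^d/\ZZ^d$, with the $2$-Wasserstein distance $W$. The \textit{law} of $X\in\HH$ is the distribution of $X$ modulo $\ZZ^d$. A \textit{potential} is a function $F$ on $\Pp$; we also regard it as a function on $\HH$. We consider the Lagrangians
\[
L_F(X,\dot X)=\int_I l(X,\dot X)\,dz+F(X),
\]
where $l$ is a fixed Lagrangian as in Subsection \ref{assumptions}. The main example is $l(x,v)=\frac12|v|^2+c\cdot v$, where $c\in\RR^d$ is the cohomology class.

Let $\Cc$ be the Banach space of potentials with a Lipschitz gradient on $\HH$, with the norm
\[
\|F\|=\sup|F|+\operatorname{Lip}(\nabla F).
\]
This is the regularity required in \cite{GN}. Let $\Ee\subset\Cc$ be the closure of the smooth potentials (see Subsection \ref{potentials}). It contains every $n$-body interaction $\int w\,d\mu^{\otimes n}$ with $w\in C^2$, and for $n=1$ the norm is the $C^2$ norm of $w$. Thus, $\Ee$ plays the role of the space of $C^2$ potentials.

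The action of a curve is $\Aa_F=\int L_F\,dt$. A \textit{loop} is a curve whose initial and final laws agree, and $-\bar H(F)$ is the infimum of the action per unit time over all loops. The \textit{reduced action} is $\Aa^*_F=\int (L_F+\bar H(F))\,dt$. A \textit{ground state} is a curve defined on $\RR$ such that each of its compact pieces minimizes $\Aa_F^*$ among all curves, of any duration, with the same initial and final laws. These are Ma\~n\'e's semi-static curves. They include the two-sided calibrated curves of \cite{GN} and every periodic orbit that carries a minimizing measure. A ground state is \textit{periodic} if it has the same law at two different times; in particular, a state at rest is periodic. When counting ground states, we ignore time shifts and the labeling of the particles.

Our first result is:

\begin{theorem}\label{thm:dense}
There is a dense subset of $\Ee$, made of smooth potentials, each of which has exactly one ground state. This ground state is periodic and consists of finitely many point masses.
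\end{theorem}

In finite dimensions, density leads to genericity because hyperbolic periodic orbits persist. Our main result shows that the opposite happens here.

\begin{theorem}\label{thm:generic}
For every $F$ in a residual subset of $\Ee$, the following holds. If a ground state of $F$ is periodic, then either all the particles are at rest or all the particles coincide.
\end{theorem}

Both exceptions are excluded near the Hamiltonian mean-field model of \cite{AR}:

\begin{corollary}\label{cor:mane}
Let $l=\frac12|v|^2+c\cdot v$ with $c\neq0$, and let $F_0(\mu)=\iint\cos2\pi(x_1-y_1)\,d\mu(x)d\mu(y)$. A generic $F\in\Ee$ with $\|F-F_0\|<\min\{1/2,|c|^2/4\}$ has no periodic ground state. In particular, none of its minimizing measures is carried by a periodic orbit or an equilibrium.
\end{corollary}

The proofs rest on an exact reduction to finitely many particles. Let $\Pp_N$ be the set of measures $\frac1N\sum_{i=1}^N\delta_{x_i}$. Let $D_N$ be the regularization of $W^2(\cdot,\Pp_N)$ given by Lemma \ref{lem:pot}; its norm in $\Cc$ is bounded independently of $N$.

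\begin{theorem}\label{thm:finite}
Let $F_0\in\Ee$ and $0<\eps\leq1$. There exist $F\in\Ee$ with $\|F-F_0\|<\eps$, $\delta_0>0$ and $N_0$ with the following property. If $N\geq N_0$, $V\in\Cc$ and $\|V\|<\delta_0$, then every ground state of $F+V+\eps D_N$ is a motion of $N$ particles of mass $1/N$.
\end{theorem}

\begin{remark}
Theorems \ref{thm:dense} and \ref{thm:generic} use the finite-dimensional theorem of \cite{DST}; Theorem \ref{thm:finite} does not. Our perturbations range over all many-body potentials. We make no claim about stronger topologies or about perturbations by pair interactions alone.
\end{remark}

Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:finite}, we prove Theorem \ref{thm:finite} by rounding a ground state to a random $N$-particle motion. In Section \ref{sec:dense}, we close the $N$-particle motion and replace $\eps D_N$ by a smooth potential, which gives Theorem \ref{thm:dense}. In Section \ref{sec:generic}, we prove Theorem \ref{thm:generic}. The idea is to let the shape of a periodic orbit depend on the masses of its clusters. A small potential can make this dependence $\frac12$-H\"older. A slow cycle of mass transfers then changes the action by a symplectic area, as for the geometric phase in \cite{Han}. As in Young's example \cite{You}, a small $\frac12$-H\"older loop can enclose an arbitrarily large area, and this area pays for the transfers.

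\section{Preliminaries and main assumptions}\label{sec:prelim}

We write $|x-y|$ also for the distance on $\Tt^d$. Constants denoted by $C_d$ depend only on $d$.

\subsection{Systems with a finite number of degrees of freedom}

\begin{theorem}[{\cite[Theorem 1.1]{DST}}]\label{thm:DST}
Let $L$ be an autonomous $C^2$ Tonelli Lagrangian on a closed connected manifold $M$. The set of $v\in C^2(M)$ for which the Aubry set of $L+v$ is a single hyperbolic periodic orbit or a single hyperbolic equilibrium is open and dense.
\end{theorem}

By openness, $v$ can be taken smooth. The orbit has the least possible mean action. By Mather's graph theorem \cite{Mat}, its projection to $M$ is a point or an embedded closed curve.

\subsection{Potentials via random variables}\label{potentials}

A continuous function on $\HH$ is a potential if and only if it is invariant under the maps $X\mapsto X\circ G+Z$, where $G$ is a measure-preserving bijection of $I$ and $Z\in L^2(I;\ZZ^d)$ \cite[Proposition 2.1]{GN}. A function $F$ is \textit{$K$-semiconcave} if $F-\frac K2\|\cdot\|^2$ is concave, and \textit{$K$-semiconvex} if $-F$ is $K$-semiconcave. A continuous function has both properties if and only if its gradient is $K$-Lipschitz.

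A potential is \textit{smooth} if, for all large $n$, it extends to a $C^\infty$ function on a neighborhood of $\Pp$ in $H^{-n}(\Tt^d)$. Its \textit{flat derivative} is $f(\mu,x)=DF(\mu)\delta_x$. Truncating the Fourier series of $\mu$, we see that the \textit{cylindrical} potentials
\begin{equation}\label{cyl}
\Phi(a(\mu)),\qquad a(\mu)=\int\phi\,d\mu,\qquad \phi\in C^\infty(\Tt^d;\RR^n),\quad\Phi\in C^\infty(\RR^n),
\end{equation}
are dense in $\Ee$. For smooth $F$, and $X$ with law $\mu$,
\begin{equation}\label{hess}
\frac{d^2}{dt^2}\Big|_{t=0}F(X+t\xi)=\int_I D_x^2f(\mu,X)[\xi,\xi]\,dz+B_X[\xi,\xi],
\end{equation}
where the form $B_X$, which comes from $D^2F(\mu)$, is norm-continuous in $X$.

The first part of the next lemma is Ilmanen's lemma; see \cite{Ber}.

\begin{lemma}\label{lem:pot}
\begin{itemize}
\item[i)] Let $g_-\leq g_+$ be continuous potentials, with $g_-$ $K$-semiconvex and $g_+$ $K$-semiconcave. There is $V\in\Cc$ with $g_-\leq V\leq g_+$ and $\operatorname{Lip}(\nabla V)\leq K$.
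\item[ii)] For every nonempty closed $\Kk\subset\Pp$, there is $D_\Kk\in\Cc$ with $\|D_\Kk\|\leq C_d$ and $W^2(\cdot,\Kk)\leq D_\Kk\leq2W^2(\cdot,\Kk)$. We set $D_N=D_{\Pp_N}$.
\item[iii)] Every $V\in\Cc$ is a uniform limit of smooth potentials of norm at most $\|V\|$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $V$ be the largest $K$-semiconvex minorant of $g_+$ on $\HH$. It is continuous and invariant, and $V\geq g_-$. For every $h$, the function $\frac12(V(\cdot+h)+V(\cdot-h)-K\|h\|^2)$ is also a $K$-semiconvex minorant of $g_+$. So it is at most $V$; that is, $V$ is $K$-semiconcave.

ii) On $\HH$, $W(\cdot,\Kk)$ is the distance to a set. Apply i) to $g_+=2W^2(\cdot,\Kk)$ and $g_-(X)=\sup_Y\{W^2(Y,\Kk)-2\|X-Y\|^2\}$.

iii) Take $\int w_n\,d\mu^{\otimes n}$, where $w_n$ is a fine mollification of $x\mapsto V(\frac1n\sum\delta_{x_i})$. The bounds on $V$ and on its second differences are inherited, and the law of large numbers gives the convergence.
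\end{proof}

\subsection{Main assumptions and properties of ground states}\label{assumptions}

We assume that $l\in C^\infty(\Tt^d\times\RR^d)$, that $D^2l$ is bounded, and that $D^2_{vv}l$ is uniformly positive definite. For $F\in\Cc$, the Lagrangian $L_F$ then satisfies the hypotheses of \cite{GN}, up to an additive constant. Hence ground states exist \cite[Theorem 1.2 and Corollary 1.1]{GN}. They solve
\begin{equation}\label{EL}
\dot P_t=D_xl(X_t,\dot X_t)+\nabla F(X_t),\qquad P_t=D_vl(X_t,\dot X_t),
\end{equation}
which is a Lipschitz ODE for $(X,P)$.

We identify a curve $X$ with the distribution $\eta$ of the particle paths $\omega$ in $\Tt^d$, and we write $\eta_t$ for the law at time $t$. Every path distribution of finite energy arises in this way. Curves with matching laws can be concatenated. We change the representative $X$ of $\eta$ whenever we need additional random variables on $I$. Two laws $\mu,\nu$ can be joined in time $W(\mu,\nu)$ with reduced action at most $CW(\mu,\nu)$. Therefore, the reduced actions of all the pieces of a ground state are bounded by one constant. In this subsection, $C$ depends only on $l$, $d$ and a bound for $\|F\|$.

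\begin{lemma}\label{lem:glue}
Let $X$ be a ground state and $t_0\leq t_1$. If a curve $\nu$, possibly of zero duration, joins the law of $X_{t_0}+h_0$ to the law of $X_{t_1}+h_1$, then
\[
\Aa^*_F(X|_{[t_0,t_1]})\leq\Aa_F^*(\nu)+\langle P_{t_0},h_0\rangle-\langle P_{t_1},h_1\rangle+C(\|h_0\|^2+\|h_1\|^2).
\]
\end{lemma}

\begin{proof}
Concatenate $X_t+(t-t_0+1)h_0$ on $[t_0-1,t_0]$, the curve $\nu$, and $X_t+(t_1+1-t)h_1$ on $[t_1,t_1+1]$. Compare the result with $X$, using Taylor's formula and \eqref{EL}.
\end{proof}

Next, we give a version of Mather's graph theorem for individual particles. The statement about $\nabla F$ is well known \cite{CD}.

\begin{lemma}\label{lem:graph}
The gradient $\nabla F(X)$ is a $\|F\|$-Lipschitz function of $X$ modulo $\ZZ^d$, bounded by $C_d\|F\|$. Along a ground state $\eta$, $P_t$ and $\dot X_t$ are $C$-Lipschitz functions of $X_t$ modulo $\ZZ^d$. All paths $\omega,\omega'\in\supp\eta$ have speed and acceleration at most $C$, and
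\begin{equation}\label{gronwall}
|\omega_t-\omega'_t|+|\dot\omega_t-\dot\omega'_t|\leq Ce^{C|t-s|}|\omega_s-\omega_s'|.
\end{equation}
In particular, the number and the masses of the atoms of $\eta_t$ do not depend on $t$.
\end{lemma}

\begin{proof}
Let $G$ be a measure-preserving involution, $Z\in L^2(I;\ZZ^d)$, and $\xi=X_t\circ G+Z-X_t$. Apply Lemma \ref{lem:glue} with $t_0=t_1=t$ to $(h_0,h_1)=(\xi+h\circ G,h)$ and to $(h_0,h_1)=(0,\xi)$. Adding the two inequalities gives $\langle P_t-P_t\circ G,h\rangle\leq C(\|h\|^2+\|\xi\|^2)$ for all $h$. Hence $\|P_t-P_t\circ G\|\leq C\|\xi\|$.

Now take two points $(x,p)$ and $(x',p')$ in the support of the distribution of $(X_t,P_t)$ on $\Tt^d\times\RR^d$. Let $G$ exchange two sets of equal measure on which $(X_t,P_t)$ is close to these points. We get $|p-p'|\leq C|x-x'|$. The same argument applies to $\nabla F(X)$, because $\nabla F(X\circ G+Z)=\nabla F(X)\circ G$.

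A Lipschitz function on a subset of the torus has bounded oscillation, so it remains to find $L^2$ bounds. For $\nabla F$, use that it vanishes at a minimum point of $F$. For $P_t$, use \eqref{EL}, the boundedness of $D_xl$, and the bound on the action over $[t,t+1]$. Gronwall's lemma gives \eqref{gronwall}.
\end{proof}

Every loop has $\Aa_F^*\geq0$. We call it \textit{null} if $\Aa^*_F=0$. We use the same letter $\Gamma$ for a periodic ground state and for its orbit $\{\Gamma_t\}\subset\Pp$.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[i)] The periodic ground states are exactly the null loops, repeated indefinitely.
\item[ii)] Let $F_n$ be bounded in $\Cc$ and converge uniformly to $F$, and let $\eta^n$ be a ground state of $F_n$. A subsequence converges, narrowly on $C^1_{loc}(\RR;\Tt^d)$, to a ground state of $F$.
\item[iii)] Let $\Gamma$ be a periodic ground state of $F$. If $V\in\Cc$ is nonnegative and vanishes exactly on $\Gamma$, then $\Gamma$ is the only ground state of $F+V$.
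\end{itemize}
\end{lemma}

\begin{proof}
i) A cheaper competitor for a piece of a repeated null loop would give a loop with $\Aa^*_F<0$. Conversely, if $\eta_s=\eta_t$, comparison with short constant curves shows that $\eta|_{[s,t]}$ is null. Its repetition is a ground state, which equals $\eta$ by uniqueness for \eqref{EL}.

ii) Compactness follows from Lemma \ref{lem:graph}. Minimality passes to the limit by Lemma \ref{lem:glue}.

iii) We have $\bar H(F+V)=\bar H(F)$. Let $S(\mu,\nu)$ be the infimum of $\Aa^*_{F+V}$ over curves from $\mu$ to $\nu$. It is continuous, it satisfies the triangle inequality, and it is antisymmetric, hence additive, on $\Gamma$. For a ground state $\eta$ of $F+V$,
\[
\int_s^tV(\eta_r)\,dr\leq S(\eta_s,\eta_t)+S(\eta_t,\eta_s).
\]
The right side is bounded, so $\eta$ approaches $\Gamma$ along sequences $s\to-\infty$, $t\to\infty$. Along them the right side tends to $0$. Hence $\eta_t\in\Gamma$ for all $t$. By additivity, the past of $\Gamma$ up to $\eta_0$, followed by the future of $\eta$, is a ground state. We conclude by uniqueness for \eqref{EL}.
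\end{proof}

\section{Reduction to a finite number of particles}\label{sec:finite}

In this section, we prove Theorem \ref{thm:finite}. We may assume that $F_0$ has the form \eqref{cyl}. Constants $C$ depend only on $l$, $d$ and $F_0$.

\subsection{Thin ground states}

\begin{definition}
A measure $\mu\in\Pp$ is \textit{thin} if, for every $\kappa>0$, there are finitely many sets whose diameters add up to less than $\kappa$ and whose union has mass greater than $1-\kappa$.
\end{definition}

We first add a potential that rewards concentration on many scales. Fix a smooth $\chi$ with $0\leq\chi\leq1$, equal to $1$ on $[-1,1]^d$ and supported in $(-2,2)^d$. Let $b$ be a large power of $2$, and put $n=b^{14}$. For $0\leq j\leq16$ and $\rho=b^{-j}$, let
\[
\Sigma_j(\mu)=\sum_Q\min\{\mu(Q),1/n\},
\]
where $Q$ runs over the half-open cubes of the grid of side $\rho$. For $j\geq1$, a smooth substitute is
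\[
\Psi_{b,j}(\mu)=\frac1{n\rho^d}\int_{\Tt^d}g(p_\mu(y))\,dy,\qquad p_\mu(y)=n\int\chi^2\Big(\frac{y-x}\rho\Big)d\mu(x),\qquad g(p)=\frac p{1+p}.
\]
The function $g$ is concave and subadditive, and $\frac12\min\{p,1\}\leq g(p)\leq\min\{p,1\}$. Hence $\Psi_{b,j}$ is concave in $\mu$, and
\begin{equation}\label{PsiSigma}
\Psi_{b,j}\geq\tfrac12\Sigma_j,\qquad\Psi_{b,j}\Big(\sum_e m_e\delta_{x_e}\Big)\leq4^d\sum_e\min\{m_e,1/n\}.
\end{equation}
Moreover, $\rho^2\Psi_{b,j}$ is bounded by $C_d$ in $\Cc$, and its flat derivative is bounded by $C_d$ in $C^2(\Tt^d)$. Indeed, along $X+t\xi$ we must bound $g'(p)\ddot p+g''(p)\dot p^2$. For the first term, use $|g'|\leq1$. For the second, use $p|g''(p)|\leq2$ and the Cauchy-Schwarz inequality $\dot p^2\leq4np\rho^{-2}\int|\nabla\chi((y-X)/\rho)|^2|\xi|^2dz$.

We define
\begin{equation}\label{defF}
F=F_0+\sum_{b\geq b_0}\ \sum_{j=1}^{16}b^{-1-2j}\,\Psi_{b,j},
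\end{equation}
where $b$ runs over powers of $2$. Then $F\in\Ee$, and $\|F-F_0\|<\eps$ for large $b_0$. Let $f$ be the sum of the flat derivatives of the terms. The functions $f$, $D_xf$ and $D_x^2f$ are continuous in $(\mu,x)$. By concavity,
\begin{equation}\label{flat}
F(\nu)\leq F(\mu)+\int f(\mu,\cdot)\,d(\nu-\mu)+C|a(\nu)-a(\mu)|^2.
\end{equation}
The same inequality holds if one term of the series is omitted from both $F$ and $f$.

The next proof uses extreme points of moment constraints, as is done for static problems in \cite{BGMPV}.

\begin{lemma}\label{lem:scale}
Let $\eta$ be a ground state of $F$, $b\geq b_0$, $0\leq i\leq16$ and $1\leq j\leq16$. Let $J\subset[t_0,t_1]$ be an interval, where $t_1-t_0\leq3b^4$. Then
\[
\frac1{|J|}\int_J\Sigma_j(\eta_t)\,dt\leq C\Big(\Sigma_i(\eta_{t_0})+\Sigma_i(\eta_{t_1})+\frac1b+\frac{b^{1+2j-2i}}{|J|}\Big).
\]
\end{lemma}

\begin{proof}
Put $\rho=b^{-i}$, $w=b^{-1-2j}$ and $\Psi=\Psi_{b,j}$. Let $f_t$ be the flat derivative at $\eta_t$ of $F-w\Psi$ if $t\in J$, and of $F$ otherwise. By Lemma \ref{lem:graph}, for the particles in a cube $Q$ of side $\rho$, $P_{t_0}$ is within $C\rho$ of a constant $p_Q$. Define $\pi_0(x)=p_Q\cdot(x-x_Q)$ on $Q$, where $x_Q$ is the center. Define $\pi_1$ in the same way at time $t_1$, and let
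\[
\Ll(\omega)=\int_{t_0}^{t_1}\big(l(\omega_t,\dot\omega_t)+f_t(\omega_t)\big)dt+\pi_0(\omega_{t_0})-\pi_1(\omega_{t_1}).
\]
Consider the probability measures $\nu$ on $\supp\eta$ such that
\begin{itemize}
\item[a)] $\nu_{t_0}(Q)=\eta_{t_0}(Q)$ and $\nu_{t_1}(Q)=\eta_{t_1}(Q)$ for all the cubes $Q$;
\item[b)] $\int\Ll\,d\nu=\int\Ll\,d\eta$, and $a(\nu_t)=a(\eta_t)$ at the points of a partition of $[t_0,t_1]$ of mesh $b^{-9}$.
\end{itemize}
There are $S\leq Cb^{13}$ scalar conditions in b). The mean of a random vector lies in the convex hull of its range, so there is a finitely supported solution $\nu=\sum m_e\delta_{\omega^e}$. Choose one with minimal support. Then the constraint vectors of its atoms are linearly independent.

Regard each $\omega^e$ as an edge of a bipartite multigraph, joining its cube at time $t_0$ to its cube at time $t_1$. The rank of the conditions a) is the number of edges of a spanning forest. So at most $S$ edges lie outside this forest. Root the trees, and send each edge of the forest to its endpoint farther from the root. This map is injective, and $m_e$ is at most the mass of that endpoint. By \eqref{PsiSigma}, for all $t$,
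\begin{equation}\label{forest}
\Psi(\nu_t)\leq4^d\big(\Sigma_i(\eta_{t_0})+\Sigma_i(\eta_{t_1})+S/n\big).
\end{equation}

By a), we can move $\eta_{t_0}$ to $\nu_{t_0}$ by a displacement $h_0$ that keeps every particle in its cube. Then $\|h_0\|\leq C\rho$ and $\langle P_{t_0},h_0\rangle=\int\pi_0\,d(\nu_{t_0}-\eta_{t_0})+O(\rho^2)$. The same holds at $t_1$. Since the accelerations are bounded, b) gives $|a(\nu_t)-a(\eta_t)|\leq Cb^{-18}$ on $[t_0,t_1]$. Lemma \ref{lem:glue} and \eqref{flat} now yield
\[
0\leq w\int_J\big(\Psi(\nu_t)-\Psi(\eta_t)\big)dt+C\rho^2+Cb^{-32}.
\]
As $b^{-32}\leq\rho^2$, the lemma follows from \eqref{PsiSigma} and \eqref{forest}.
\end{proof}

\begin{proposition}\label{prp:thin}
For every ground state $\eta$ of $F$ and every $t$, the measure $\eta_t$ is thin.
\end{proposition}

\begin{proof}
Let $M_j$ be the supremum of the averages of $\Sigma_j(\eta_s)$ over intervals of length $b^4$. Then $M_0=1/n$. Given such an interval $J$, choose $t_0$ in the preceding one and $t_1$ in the following one so that $\Sigma_j\leq M_j$ at both times. Lemma \ref{lem:scale} gives $M_{j+1}\leq C(M_j+1/b)$. Hence $M_{16}\leq C/b$.

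Apply the lemma once more, with $J=[t,t+1]$, $i=16$ and $j=15$. We find $s\in J$ with $\Sigma_{15}(\eta_s)\leq C/b$. So all but $C/b$ of the mass of $\eta_s$ lies in at most $b^{14}$ cubes of side $b^{-15}$. By \eqref{gronwall}, the same mass lies at time $t$ in at most $b^{14}$ sets of diameter $Cb^{-15}$. Let $b\to\infty$.
\end{proof}

\subsection{Rounding to $N$ particles}

We need two more lemmas. The first is the only use of thinness.

\begin{lemma}\label{lem:cutoff}
Let $\mu$ be thin and $B$ an open cube. There are $\vt\in C_c^\infty(B)$, $0\leq\vt\leq1$, for which $\mu(B)-\int\vt\,d\mu$ and $\int|\nabla\vt|^2d\mu$ are both arbitrarily small.
\end{lemma}

\begin{proof}
Choose $\vt_0$ for which the first quantity is small. Let $E$ be the union of the sets in the definition of thinness. Each coordinate projection of $E$ lies in finitely many arcs of total length at most $2\kappa$. Take smooth periodic functions $\beta_\alpha$ with $\beta_\alpha'=1$ on these arcs, $|\beta'_\alpha|\leq1$ and $|\beta_\alpha|\leq C\kappa$. The map $T(x)=(x_\alpha-\beta_\alpha(x_\alpha))_\alpha$ is close to the identity, $|DT|\leq2$, and $DT=0$ on $E$. Take $\vt=\vt_0\circ T$ with $\kappa$ small.
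\end{proof}

\begin{lemma}\label{lem:labels}
Let $X$ have law $\mu$, let $w=W(\mu,\frac1N\sum\delta_{y_\alpha})$, and let $\rho>0$. There is a uniformly distributed label $i:I\to\{1,\dots,N\}$ with $\int|X-y_i|^2dz\leq6w^2$ such that, for all but $Nw^2\rho^{-2}+C_d(1+\rho^{-d})$ values of $\alpha$, we have $|X-y_\alpha|\leq2\rho$ on $\{i=\alpha\}$.
\end{lemma}

\begin{proof}
Start from an optimal labeling. Call a particle \textit{far} if $|X-y_i|>\rho$. Divide the torus into cells $Q$ of diameter at most $\rho$. Let $m_Q$ be the mass of the far particles with $y_i\in Q$; then $\sum m_Q\leq w^2\rho^{-2}$. Select $\lceil Nm_Q\rceil$ labels $\alpha$ with $y_\alpha\in Q$. By exchanging labels with particles that are not far, give these labels to all the far particles counted in $m_Q$. A mass at most $2\sum m_Q$ is relabeled, and $|X-y_i|$ grows by at most $\rho$ on it. The selected labels are the only exceptional ones.
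\end{proof}

The point of the next estimate is that $C_1$ does not depend on $\tau$.

\begin{proposition}\label{prp:window}
There is $C_1$ with the following property. For every $\tau\geq1$ there are $N_0$ and $\delta_0>0$ such that, if $N\geq N_0$ and $\|V\|<\delta_0$, every ground state $\eta$ of $F+V+\eps D_N$ satisfies
\begin{equation}\label{window}
\eps\int_0^\tau D_N(\eta_t)\,dt\leq C_1\big(D_N(\eta_0)+D_N(\eta_\tau)\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\tau$, and consider any sequence of data $(N,V,\eta)$ with $N\to\infty$ and $\|V\|\to0$. It suffices to prove \eqref{window} along a subsequence. We omit the index of the sequence, and $o(1)$ refers to it. By Lemma \ref{lem:basic}, we may assume that $\eta$ converges to a ground state $\eta^*$ of $F$. Put $g=D_N(\eta_0)+D_N(\eta_\tau)=o(1)$. If $g=0$, the claim follows from Lemma \ref{lem:graph}, so let $g>0$. Constants that depend on $\tau$ are denoted by $\Lambda$.

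\medskip
\textit{Step 1: a random $N$-particle curve.} Let $X$ represent $\eta$. Apply Lemma \ref{lem:labels} to $X_0$ and $X_\tau$, with nearest points of $\Pp_N$ and with $\rho\to0$ slowly. We obtain two labels $i$ and $j$. The matrix $N|\{i=\alpha,j=\beta\}|$ is doubly stochastic. By Birkhoff's theorem, it equals $\operatorname{Prob}(\pi(\alpha)=\beta)$ for a random permutation $\pi$. For each $\alpha$, draw a path $\omega^\alpha$ from the distribution of $X$ conditioned on $(i,j)=(\alpha,\pi(\alpha))$. Put
\[
\nu=\frac1N\sum_\alpha\delta_{\omega^\alpha},\qquad Y^0(z)=\omega^{i(z)},\qquad Y^1(z)=\omega^{\pi^{-1}(j(z))}.
\]
We write $\EE$ for the expectation over these choices. Then $\EE\nu=\eta$, and both $Y^0$ and $Y^1$ represent $\nu$. Under $\EE\int_I$, the paths $X$ and $Y^0$ are independent and identically distributed given $i$. So the pair $(X,Y^0)$ is exchangeable, and the same holds for $(X,Y^1)$. Let
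\[
r^2=\int_I\big(|X_0-Y^0_0|^2+|X_\tau-Y^1_\tau|^2\big)dz.
\]
Then $\EE r^2\leq Cg$. Since only $o(N)$ labels are exceptional, we also have $r=o(1)$ uniformly over all outcomes. By \eqref{gronwall}, $\int|X_t-Y^\iota_t|^2dz\leq\Lambda r^2$ for $\iota=0,1$ and $0\leq t\leq\tau$.

\medskip
\textit{Step 2: fluctuations.} Fix a small $\delta>0$. Take finitely many disjoint open cubes $B_\ell$ of diameter at most $\delta$, with $m_\ell=\eta^*_0(B_\ell)>0$ and $\sum m_\ell=1$. Lift each $B_\ell$, and the paths that start in it, to $\RR^d$. Choose $\gamma^\ell\in\supp\eta^*$ starting in $B_\ell$. By \eqref{gronwall}, the paths of $\supp\eta$ that start in $B_\ell$ are eventually within $\Lambda\delta$ of $\gamma^\ell$ in $C^1=C^1([0,\tau];\RR^d)$. We call them the $\ell$-th tube. We take $\Lambda\delta<1/4$, so that distances inside a tube are the same in $\RR^d$ and in $\Tt^d$. We write $\varpi$ for any quantity whose absolute value is at most $c(\delta)+o(1)$, where $c(\delta)\to0$ as $\delta\to0$ with $\tau$ fixed.

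The measure $\eta_0^*$ is thin. By Lemma \ref{lem:cutoff} and a diagonal argument, there are $\vt_\ell\in C_c^\infty(B_\ell;[0,1])$, changing slowly along the sequence, such that
\[
\int\vt_\ell\,d\eta_0\to m_\ell,\qquad\int|\nabla\vt_\ell|^2d\eta_0\to0,\qquad\|\vt_\ell\|_{C^2}\sup r\to0.
\]
We write $\vt_\ell(\omega)=\vt_\ell(\omega_0)$. Taylor's formula gives
\begin{equation}\label{K}
\int_I|\vt_\ell(Y^\iota)-\vt_\ell(X)|\,dz=o(1)r,\qquad\iota=0,1.
\end{equation}
Thus, $\vt_\infty=1-\sum\vt_\ell$ has integral $o(1)$ for both $\eta$ and $\nu$. Let $w^\iota_\ell=\min\{\vt_\ell(X),\vt_\ell(Y^\iota)\}$ and
\[
r_\ell^2=\int_I\big(w_\ell^0|X_0-Y^0_0|^2+w^1_\ell|X_\tau-Y^1_\tau|^2\big)dz,\qquad\text{so that}\quad\sum r_\ell^2\leq r^2.
\]
Let $u$ be a uniformly bounded map from the $\ell$-th tube to a Banach space. By \eqref{K},
\[
\int\vt_\ell u\,d(\nu-\eta)=\int_Iw_\ell^\iota\big(u(Y^\iota)-u(X)\big)dz+o(1)r
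\]
for both values of $\iota$. Therefore, if $u$ is a $\lambda$-Lipschitz function \textit{either} of $\omega_0$ \textit{or} of $\omega_\tau$, then
\begin{equation}\label{fluct}
\Big|\int\vt_\ell u\,d(\nu-\eta)\Big|\leq\lambda\sqrt{m_\ell}\,r_\ell+o(1)r.
\end{equation}

\medskip
\textit{Step 3: recentering.} Define
\[
\zeta^\ell=\frac1{m_\ell}\int\vt_\ell(\omega)\,\omega\,d(\nu-\eta)\in C^1,\qquad\zeta(\omega)=\sum_\ell\vt_\ell(\omega)\zeta^\ell.
\]
Let $\tilde\nu$ be the image of $\nu$ under $\omega\mapsto\omega-\zeta(\omega)$. It is again an $N$-particle curve. We have $\EE\zeta^\ell=0$. Applying \eqref{fluct} to $u=\omega$, $u=\omega_0$ and $u=\omega_\tau$, we get eventually
\begin{equation}\label{zeta}
\sum m_\ell\|\zeta^\ell\|_{C^1}^2\leq\Lambda r^2,\qquad\sum m_\ell\big(|\zeta^\ell_0|^2+|\zeta^\ell_\tau|^2\big)\leq3r^2.
\end{equation}
Next, apply \eqref{fluct} to $u=\phi(\omega_t)-D\phi(\gamma^\ell_t)\omega_t$, which is $\varpi$-Lipschitz. By \eqref{K} and the Cauchy-Schwarz inequality, we also have $\int\vt_\infty\phi(\omega_t)\,d(\nu-\eta)=o(1)r$. Hence
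\[
a(\nu_t)-a(\eta_t)=\sum m_\ell D\phi(\gamma_t^\ell)\zeta_t^\ell+\varpi r.
\]
By Taylor's formula, $a(\nu_t)-a(\tilde\nu_t)$ has the same expansion. Thus,
\begin{equation}\label{stat}
|a(\tilde\nu_t)-a(\eta_t)|\leq\varpi r.
\end{equation}

\medskip
\textit{Step 4: the one-particle action.} Let $\Ll(\omega)=\int_0^\tau(l(\omega_t,\dot\omega_t)+f(\eta_t,\omega_t))dt$. Define $\Ll^*$ in the same way with $\eta^*$, and let $Q_\ell=D^2\Ll^*(\gamma^\ell)$. We claim that
\begin{equation}\label{second}
Q_\ell(\xi,\xi)\geq-C(|\xi_0|^2+|\xi_\tau|^2),\qquad\xi\in C^1.
\end{equation}
Indeed, let $E$ be a small neighborhood of $\gamma^\ell$. In $\eta^*$, replace each path $\omega\in E$ by $\omega\pm s\xi$, with equal probabilities. This changes $a$ by $O(s^2)$, and all the terms of first order in $s$ cancel. Lemma \ref{lem:glue} and \eqref{flat} give, as $s\to0$,
\[
\int_ED^2\Ll^*(\omega)[\xi,\xi]\,d\eta^*\geq-C\eta^*(E)(|\xi_0|^2+|\xi_\tau|^2).
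\]
Shrinking $E$ proves \eqref{second}.

Within distance $2\Lambda\delta$ of $\gamma^\ell$, we have $D^2\Ll=Q_\ell+\varpi$ as forms on $C^1$. Therefore,
\[
\int\Ll\,d(\tilde\nu-\nu)=-\sum_\ell\int\vt_\ell\,D\Ll[\zeta^\ell]\,d\nu+\frac12\sum_\ell m_\ell Q_\ell(\zeta^\ell,\zeta^\ell)+\varpi r^2.
\]
In the first sum, write $\nu=\eta+(\nu-\eta)$. The part with $\eta$ has zero expectation. For the other part, apply \eqref{fluct} to $u=D\Ll(\omega)-Q_\ell(\omega,\cdot)$. It equals $-\sum m_\ell Q_\ell(\zeta^\ell,\zeta^\ell)+\varpi r^2$. Using $\EE\nu=\eta$, \eqref{second} and \eqref{zeta}, we obtain
\begin{equation}\label{linear}
\EE\int\Ll\,d(\tilde\nu-\eta)=-\frac12\EE\sum_\ell m_\ell Q_\ell(\zeta^\ell,\zeta^\ell)+\varpi g\leq(C+\varpi)g.
\end{equation}

\medskip
\textit{Step 5: comparison.} Let $\xi(x,y)=-\xi(y,x)$ be a shortest vector from $x$ to $y$ on the torus, and let $h_t^\iota=\xi(X_t,Y^\iota_t)-\zeta_t(Y^\iota)$. Then $X_t+h^\iota_t$ has law $\tilde\nu_t$. By \eqref{zeta}, $\|h^\iota_t\|^2\leq\Lambda r^2$ and $\|h_0^0\|^2+\|h^1_\tau\|^2\leq Cr^2$. If a function $\beta$ is $\lambda$-Lipschitz and bounded by $\lambda$, then
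\begin{equation}\label{first}
\big|\EE\langle\beta(X_t),h_t^\iota\rangle\big|\leq\lambda\,\EE\int_I|X_t-Y_t^\iota|^2dz+\lambda\,o(1)g.
\end{equation}
Indeed, in the term with $\xi$, exchangeability allows us to replace $\beta(X_t)$ by $\frac12(\beta(X_t)-\beta(Y^\iota_t))$. In the term with $\zeta$, we subtract $\zeta_t(X)$, which has zero expectation, and use \eqref{K}.

By Lemma \ref{lem:graph}, \eqref{first} applies to $\nabla V(X_t)$ and to $P_t$. It gives
\[
\EE V(\tilde\nu_t)-V(\eta_t)\leq\Lambda\|V\|g=o(1)g,\qquad\big|\EE\langle P_0,h^0_0\rangle\big|+\big|\EE\langle P_\tau,h^1_\tau\rangle\big|\leq Cg.
\]
Finally, apply Lemma \ref{lem:glue} to $\eta$ and $\tilde\nu$, and take expectations. Since $D_N(\tilde\nu_t)=0$, \eqref{flat}, \eqref{stat} and \eqref{linear} give $\eps\int_0^\tau D_N(\eta_t)\,dt\leq(C+\varpi)g$. For small $\delta$, we eventually have $|\varpi|\leq1$.
\end{proof}

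\begin{proof}[Proof of Theorem \ref{thm:finite}]
Take $F$ as in \eqref{defF} and $\tau>4C_1/\eps$. Let $M=\sup_s\int_s^{s+\tau}D_N(\eta_t)\,dt$, which is finite. Inequality \eqref{window} holds on every interval $[t,t+\tau]$. Integrating it over $t\in[s-\tau/2,s+\tau/2]$, we get
\[
\frac{\eps\tau}2\int_s^{s+\tau}D_N(\eta_t)\,dt\leq2C_1M.
\]
Hence $M=0$, so $\eta_t\in\Pp_N$ for all $t$. By Lemma \ref{lem:graph}, each atom follows a single path.
\end{proof}

\section{Density of periodic ground states}\label{sec:dense}

In this section, we prove Theorem \ref{thm:dense}. By a \textit{finite orbit} we mean a smooth motion
\[
\Gamma_s=\sum_{i=1}^km_i^0\delta_{x_i(s)}
\]
of $k$ distinct atoms that is either at rest, or runs with nonzero velocity along a simple closed curve in $\Pp$. From now on, all the perturbed potentials lie in a fixed bounded subset of $\Cc$.

\subsection{Closing the finite system}

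\begin{proposition}\label{prp:close}
Let $F_0\in\Ee$ and $0<\eps\leq1$. There are a smooth $F$ with $\|F-F_0\|<\eps$ and a finite orbit $\Gamma$ that is a ground state of $F+2\eps D_\Gamma$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:finite}, there are $N$ and a nonempty relatively open set $\mathcal B$ of smooth potentials, within $\eps$ of $F_0$, such that the ground states of $F+\eps D_N$ lie in $\Pp_N$ for all $F\in\mathcal B$. Let $k(F)\leq N$ be the least number of atoms of these ground states. Choose $F\in\mathcal B$ for which $k=k(F)$ is largest.

The measures in $\Pp_N$ with exactly $k$ atoms form a manifold $\mathcal S$, and those with fewer atoms form a closed set. By Lemma \ref{lem:basic}, for all small smooth $V$, the ground states of $F_V=F+V+\eps D_N$ stay uniformly away from this closed set. By the choice of $F$, one of them has exactly $k$ atoms. It lies in a compact set $K\subset\mathcal S$ that does not depend on $V$.

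Take compact sets $K\subset K_1\subset K_2\subset K_3\subset\mathcal S$, each in the interior of the next, with $K_3$ a smooth domain. Let $M$ be the double of $K_3$, with a fixed metric. The restriction of $L_F$ to $\mathcal S$ is a smooth Tonelli Lagrangian. Extend it from $K_2$ to $M$ with quadratic growth, and add a large multiple of a smooth nonnegative function that vanishes exactly on $K$. We obtain a Tonelli Lagrangian $\hat L$ with $\hat L=L_F$ on $K$, $\hat L\geq L_F$ on $K_2$, and $\hat L\geq\kappa|\dot x|^2+R$ outside $K_1$. Here $\kappa>0$ is fixed and $R$ is as large as we wish.

Apply Theorem \ref{thm:DST} on each component of $M$. We get a $C^2$-small smooth $v$ and an embedded periodic orbit or equilibrium $\Gamma$ with the least mean action for $\hat L+v$. Finitely many moments $\int\phi\,d\mu$ embed $K_3$ in a Euclidean space. So there is a small cylindrical $V$ with $V=v$ on $K_2$. Comparing with the ground state in $K$, we find
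\[
\int_\Gamma\big(\hat L+v+\bar H(F_V)\big)dt\leq0.
\]
For large $R$, this forces $\Gamma$ to meet $K_1$. An excursion from $K_1$ that leaves $K_2$ contributes at least $c\sqrt R$ to the integral, while its endpoints can be joined in $\Pp$ at a bounded cost. If there were such excursions, replacing them would give a loop with $\Aa^*_{F_V}<0$. Thus, $\Gamma\subset K_2$, and $\Gamma$ is a null loop of $F_V$. Since $D_N\leq2D_\Gamma$, with equality on $\Gamma$, it is also a null loop of $F+V+2\eps D_\Gamma$.
\end{proof}

\subsection{The action near a finite orbit}\label{sub:local}

Let $\Gamma$ be a finite orbit that is not at rest. Let $T_0$ be the least period of $\Gamma_s$, so that $x_i(s+T_0)=x_{\pi(i)}(s)$ for a permutation $\pi$. Let $T_1$ be the least period of $x(s)=(x_1(s),\dots,x_k(s))$. We give $(\RR^d)^k$ the norm $|y|^2=\sum m_i^0|y_i|^2$. Constants $C$ and $\kappa>0$ may now depend on $\Gamma$.

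Let $r_0>0$ be much smaller than the distances between the atoms. Let $\chi_0$ be a smooth cutoff function, equal to $1$ on $B(0,r_0)$ and supported in $B(0,2r_0)$. For $\mu$ near $\Gamma_s$, the implicit function theorem gives points $\bar x_i$ near $x_i(s)$, a \textit{phase} $\theta$ near $s$, and a displacement $y$, such that
\begin{equation}\label{bary}
\int\chi_0(x-\bar x_i)(x-\bar x_i)\,d\mu=0,\qquad y=\bar x-x(\theta)\perp\dot x(\theta).
\end{equation}
We also set
\[
m_i=\int\chi_0(x-\bar x_i)\,d\mu,\qquad q=|m-m^0|,\qquad p=\int\min_i|x-\bar x_i|^2d\mu.
\]
Locally, $\theta$, $y$ and $m$ are smooth functions of $\mu$. The phase is determined modulo $T_0$, and a change of determination permutes the entries of $y$ and $m$. A $T_1$-periodic orthonormal frame identifies $\dot x(s)^\perp$ with $\RR^{kd-1}$.

For small $y$, the diffeomorphism $\Theta_{s,y}(x)=x+\sum_i\chi_0\big(\frac{x-x_i(s)}3\big)y_i$ translates each ball $B(x_i(s),3r_0)$ by $y_i$. We write a curve $\eta$ near $\Gamma$ as the image of a curve $\nu$, after a change of time:
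\begin{equation}\label{param}
\eta_{t(s)}=(\Theta_{s,y(s)})_\#\nu_s,\qquad\sigma=dt/ds,\qquad u=(y,y',\sigma-1).
\end{equation}
Let $\bar\Gamma$ be the curve obtained in this way from $\nu=\Gamma$. Let $\hat\nu_s$ be the joint distribution of position and velocity for $\nu$. Let $E(s)$ be the norm of $\hat\nu_s-\hat\Gamma_s$ in the dual of $C^2$.

Suppose that $F$ is smooth near $\Gamma$, that $u$ and $E$ are small, and that the particles of $\nu$ have bounded speeds. The integrand of $\Aa_F(\eta)$ in the variable $s$ is a $C^2$ function of $(\hat\nu_s,u)$. Hence
\begin{equation}\label{expand}
\Aa_F(\eta)=\Aa_F(\bar\Gamma)+\int\langle\Ll_s,\hat\nu_s-\hat\Gamma_s\rangle\,ds+O\Big(\int E\,(E+|u|)\,ds\Big),
\end{equation}
where $\Ll_s(x,v)=l(x,v)+f(\Gamma_s,x)$.

We say that a ground state $\eta$, of any of our potentials, is \textit{close to} $\Gamma$ if each of its time shifts is close to a time shift of $\Gamma$ in the topology of Lemma \ref{lem:basic}. We then use \eqref{param} with $s=\theta(\eta_t)$ and $y=y(\eta_t)$. In this case $u$, $p$ and $q$ are uniformly small, and the speeds in $\nu$ are bounded by a fixed constant $C_0$. Moreover,
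\begin{equation}\label{Epq}
E\leq C(p+q),\qquad|m'|\leq Cp.
\end{equation}
The second bound holds because $\nabla\chi_0$ vanishes near $0$. For the first, consider the measure $\chi_0(x-x_i(s))\hat\nu_s$, of mass $m_i$. Its mean position is $x_i(s)$, by \eqref{bary}. Differentiating this identity, we see that its mean velocity is $\dot x_i(s)+O(p)$. The variance of the position is $O(p)$, and so is that of the velocity, by Lemma \ref{lem:graph}. The remaining mass is $O(p)$. Taylor's formula for a test function gives the bound.

Finally, suppose that $\Gamma$ has zero action over a period and is a critical point of $\Aa_F$ among the curves $\bar\Gamma$. The integrand of $\Aa_F(\bar\Gamma)$ is uniformly convex in $\sigma$ near $1$. Its minimum $\mathcal J(s,y,y')$ is smooth and is attained at $\sigma^*=1+O(|y|+|y'|)$. The second variation of $\int\mathcal J\,ds$ at $y=0$ has the form
\[
Q(y)=\int\big(Ay'\cdot y'+2By\cdot y'+B_0y\cdot y\big)ds,
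\]
with smooth $T_1$-periodic coefficients, $A$ and $B_0$ symmetric, and $A>0$.

\begin{definition}
We say that $\Gamma$ is \textit{nondegenerate} for $F$ if there are $\kappa>0$ and $C$ such that
\begin{itemize}
\item[(N1)] $Q(y)\geq\kappa\|y\|_{H^1}^2$ for all compactly supported $y$;
\item[(N2)] on every interval, and for every curve $\nu$ with speeds at most $C_0$,
\[
\int\langle\Ll_s,\hat\nu_s-\hat\Gamma_s\rangle\,ds\geq\kappa\iint\min_i|x-x_i(s)|^2d\nu_s\,ds-C.
\]
\end{itemize}
\end{definition}

By repetition, (N1) also holds over a period for periodic $y$, and (N2) holds with $C=0$ for loops, when the period is a multiple of $T_1$. By (N1) and the convexity in $\sigma$, on any interval and for small $u$,
\begin{equation}\label{coerc}
\Aa_F(\bar\Gamma)\geq\kappa\int|u|^2ds-C.
\end{equation}

If $\Gamma$ is at rest, everything above holds with the following simplifications: there is no phase, $s=t$, $\sigma=1$, $y=\bar x-x\in(\RR^d)^k$, and $T_0=T_1=1$.

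\subsection{Replacing the penalization by a smooth potential}

\begin{proposition}\label{prp:smooth}
Let $F$ be smooth, and let the finite orbit $\Gamma$ be a ground state of $F+\eps D_\Gamma$. There is a smooth $V$ with $\|V\|\leq C_d\eps$ such that $\Gamma$ is the only ground state of $F+V$, and is nondegenerate for $F+V+\bar H(F+V)$.
\end{proposition}

\begin{proof}
Add a constant to $F$ so that $\bar H(F+\eps D_\Gamma)=0$. Write $d_i=|x-x_i(s)|$ and $d_*=\min_id_i$.

\medskip
\textit{Step 1: Lagrange multipliers for the masses.} Let $\nu$ be a loop on $[0,T_0]$. The mixture $(1-h)\Gamma+h\nu$ is a loop, and $D_\Gamma\leq2hW^2(\nu_s,\Gamma_s)$ along it. Letting $h\to0$, we get
\[
\int_0^{T_0}\Big(\langle\Ll_s,\hat\nu_s-\hat\Gamma_s\rangle+2\eps W^2(\nu_s,\Gamma_s)\Big)ds\geq0.
\]
By Kantorovich duality, $2\eps W^2(\nu_s,\Gamma_s)$ is the maximum of $\int\min_i(\lambda_i+2\eps d_i^2)\,d\nu_s$ over the $\lambda\in\RR^k$ with $\sum m_i^0\lambda_i=0$ and $|\lambda_i|\leq C_d\eps$. The measurable functions $\lambda(s)$ with these constraints form a weakly compact convex subset of $L^2$. The resulting functional is affine in $\nu$, and concave and weakly upper semicontinuous in $\lambda$. By the minimax theorem \cite{Fan}, there is a single $\lambda$ such that
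\begin{equation}\label{dual}
\int\Big(\langle\Ll_s,\hat\nu_s-\hat\Gamma_s\rangle+\int\min_i(\lambda_i(s)+2\eps d_i^2)\,d\nu_s\Big)ds\geq0
\end{equation}
for all loops on $[0,T_0]$. Extend $\lambda$ by $\lambda_i(s+T_0)=\lambda_{\pi(i)}(s)$. If $\Gamma$ is at rest, we average over time shifts to make $\lambda$ constant. Taking $\nu=\Gamma$, we see that the minimum at $x_i(s)$ equals $\lambda_i(s)$. Hence
\begin{equation}\label{lam}
|\lambda_i-\lambda_j|\leq2\eps|x_i-x_j|^2\quad\text{a.e.}
\end{equation}
Any curve can be completed, at a bounded cost, to a loop on an interval $[jT_0,j'T_0]$. The average of its $j'-j$ pieces is a loop on $[0,T_0]$. So \eqref{dual} holds for all curves on all intervals, with $-C$ in place of $0$.

\medskip
\textit{Step 2: a one-particle potential.} There is a smooth partition of unity $\chi_i(s,x)$, with $\chi_i(s+T_0,\cdot)=\chi_{\pi(i)}(s,\cdot)$ and $\chi_i=1$ near $x_i(s)$, such that
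\[
d_i\leq C_dd_*\ \text{on}\ \supp\chi_i,\qquad\sum_i|D_x^j\chi_i|\leq C_dd_*^{-j},\quad j=1,2.
\]
For fixed $s$, take Whitney's partition of unity on the complement of the atoms \cite[Chapter VI]{Ste}, and assign each cube to a nearest atom. The same functions work for nearby $s$, and we glue them by a partition of unity in $s$. No gluing is needed if $\Gamma$ is at rest.

Let $\tilde\lambda$ be a fine mollification of $\lambda$. It satisfies \eqref{lam} with $3\eps$ in place of $2\eps$. Let $\varsigma(x)=\sum_\alpha\sin^2(\pi x_\alpha)\geq4|x|^2$, and define
\[
\psi(s,x)=\sum_i\chi_i(s,x)\big(\tilde\lambda_i(s)+\eps\varsigma(x-x_i(s))\big).
\]
Then $|D^2_x\psi|\leq C_d\eps$; to see this, subtract the value of $\tilde\lambda$ at the nearest atom. Also,
\[
\psi\geq\min_i(\lambda_i+2\eps d_i^2)+2\eps d_*^2+\sum_i\chi_i(\tilde\lambda_i-\lambda_i).
\]
The functions $\tilde\lambda_i-\lambda_i$ have uniformly small primitives. Along a path with speed at most $C_0$, we have $|\frac d{ds}\chi_i(s,\omega_s)|\leq Cd_*^2$. Integrating the last sum by parts, we see that its integral along the path is at least $-\eps\int d_*^2-C$, if the mollification is fine enough. Since $\int\psi\,d\Gamma_s=0$, Step 1 shows that $\Ll_s+\psi$ satisfies (N2).

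\medskip
\textit{Step 3: the potential near $\Gamma$.} Define
\[
V_0(\mu)=\int\psi(\theta(\mu),x)\,d\mu+Kq(\mu)^2.
\]
We have $\int\partial_s\psi\,d\Gamma_s=0$, so the flat derivative of $V_0$ at $\Gamma_s$ is $\psi(s,\cdot)$. Thus, (N2) holds for $F+V_0$. Along the curves $\bar\Gamma$,
\[
V_0=\eps\sum m_i^0\varsigma(y_i)\geq\eps D_\Gamma+2\eps|y|^2.
\]
So $\Gamma$ is a minimizer among these curves, and $Q(y)\geq4\eps\int|y|^2$. Since $A>0$, (N1) follows.

Let $\eta$ be a ground state close to $\Gamma$. Apply \eqref{expand}, \eqref{Epq}, \eqref{coerc} and (N2) with $K=0$, and then add the term $Kq^2$. On every interval,
\[
\Aa_{F+V_0}(\eta)\geq\int\Big(\kappa|u|^2+\kappa p+\frac K2q^2-C(p+q)(p+q+|u|)\Big)ds-C,
\]
with $\kappa$ and $C$ independent of $K$. We fix $K$ so large that
\begin{equation}\label{lower}
\Aa_{F+V_0}(\eta)\geq-C\quad\text{on every interval, whenever $\eta$ is close enough to $\Gamma$.}
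\end{equation}

\medskip
\textit{Step 4: the global potential.} Both $V_0$ and $\nabla V_0$ vanish on $\Gamma$. If $X$ represents $\Gamma$, the second derivative of $V_0$ at $X_s$ in a direction $\xi$ is
\[
2\pi^2\eps\,\big\|\xi-\langle\nabla\theta,\xi\rangle\dot X_s\big\|^2\leq2\pi^2\eps\|\xi\|^2,
\]
because $\nabla\theta=\dot X_s/\|\dot X_s\|^2$. (At rest, the term with $\theta$ is absent.) The term $Kq^2$ does not contribute, as $\nabla m=0$ on $\Gamma$. By \eqref{hess} and the bound on $D_x^2\psi$, the second derivatives of $V_0$ are at most $C_d\eps$ in a neighborhood of $\Gamma$. There, $|V_0|\leq C_2\eps D_\Gamma$ and $\|\nabla V_0\|\leq C_2\eps D_\Gamma^{1/2}$, where $C_2\geq1$ depends only on $d$.

For small $r$, Lemma \ref{lem:pot} gives a smooth $D^r$ with $|D^r-D_\Gamma|\leq r$ and $\|D^r\|\leq C_d$. Since $D^r+r\geq0$, we have $\|\nabla D^r\|^2\leq C_d(D^r+r)$. Let $\chi$ be a smooth cutoff function, equal to $1$ on $(-\infty,2]$ and to $0$ on $[3,\infty)$. Put
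\[
V_r=\chi(D^r/r)\,V_0+\big(1-\chi(D^r/r)\big)\,2C_2\eps D^r.
\]
This potential is smooth, and the bounds above give $\|V_r\|\leq C_d\eps$. It equals $V_0$ near $\Gamma$, and $V_r\geq V_0$ on a neighborhood of $\Gamma$ that does not depend on $r$. As $r\to0$, it converges uniformly to $2C_2\eps D_\Gamma$. By Lemma \ref{lem:basic} ii) and iii), the ground states of $F+V_r$ are close to $\Gamma$ for small $r$. Then \eqref{lower} gives $\bar H(F+V_r)\leq0$. So $\Gamma$ is a null loop of $F+V_r$.

Finally, let $a(\mu)$ be the vector of the Fourier coefficients of $\mu$ of order at most $k$. Testing with products of the functions $\varsigma(x-x_i(s))$, we see that $a(\mu)=a(\Gamma_s)$ implies $\mu=\Gamma_s$. Add to $V_r$ a small multiple of $\Phi(a(\mu))$, where $\Phi$ is smooth, vanishes to infinite order on $a(\Gamma)$, and is positive elsewhere. This does not affect (N1) or (N2), and Lemma \ref{lem:basic} iii) gives uniqueness.
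\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Combine Propositions \ref{prp:close} and \ref{prp:smooth}.
\end{proof}

\section{Generic ground states are not periodic}\label{sec:generic}

In this section, we prove Theorem \ref{thm:generic} and Corollary \ref{cor:mane}. We first show that the orbits just constructed are unstable.

\begin{proposition}\label{prp:destroy}
Let $F$ be smooth, with $\bar H(F)=0$. Suppose that its only ground state is a nondegenerate finite orbit $\Gamma$ that is not at rest and has $k\geq2$ atoms. For every $T\geq1$, there are arbitrarily small $V\in\Cc$ such that $F+V$ has no null loop with duration in $[1,T]$.
\end{proposition}

\begin{proof}
We use the notation of Subsection \ref{sub:local}. We choose a small $\eps$, then a plane curve $Z$ and an integer $n$, and finally let $\delta\to0$. The symbol $o(\cdot)$ refers to this last limit. Constants $C$ do not depend on $\eps$, $Z$, $n$ or $\delta$.

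\medskip
\textit{Step 1: a plane of deformations.} Write
\[
\Pi y=Ay'+By,\qquad\mathcal Hy=-(\Pi y)'+B^Ty'+B_0y
\]
for the momentum and the Jacobi operator of $Q$. Since $kd\geq2$, there is a unit vector $\mathbf e\in\RR^{kd-1}$. Choose $\Omega>0$ and $\varphi$ so that $(A\mathbf e\cdot\mathbf e)\varphi'=\Omega$ and $\varphi(s+T_1)=\varphi(s)+2\pi$. For $z\in\RR^2$, let
\[
e_z(s)=(z_1\cos\varphi(s)+z_2\sin\varphi(s))\,\mathbf e.
\]
Then, for all $s$,
\begin{equation}\label{wronski}
e_z\cdot\Pi e_w-e_w\cdot\Pi e_z=\Omega(z_1w_2-z_2w_1),\qquad e_z\cdot\mathcal He_w=e_w\cdot\mathcal He_z.
\end{equation}
The second identity is the derivative of the first. Define
\[
v_z(s,y)=-\mathcal He_z(s)\cdot\big(y-\tfrac12e_z(s)\big).
\]
For $y$ periodic, with period a multiple of $T_1$,
\begin{equation}\label{square}
\tfrac12Q(y)+\int v_z(s,y)\,ds=\tfrac12Q(y-e_z).
\end{equation}
By \eqref{wronski},
\begin{equation}\label{vdiff}
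v_z-v_w=-\mathcal He_{z-w}\cdot\big(y-\tfrac12(e_z+e_w)\big).
\end{equation}

Now let $z$ depend on $s$, again with period a multiple of $T_1$, and take $y(s)=e_{z(s)}(s)$. In $\Pi e_z$ and $\mathcal He_z$, we keep $z$ frozen. The integrand of $Q(y)$ equals
\[
e_z\cdot\mathcal He_z+\frac d{ds}(e_z\cdot\Pi e_z)+\big(e_{z'}\cdot\Pi e_z-e_z\cdot\Pi e_{z'}\big)+Ae_{z'}\cdot e_{z'}.
\]
Therefore,
\begin{equation}\label{area}
\tfrac12Q(y)+\int v_{z(s)}(s,y)\,ds=-\Omega\operatorname{Area}(z)+\tfrac12\int Ae_{z'}\cdot e_{z'}\,ds,
\end{equation}
where $\operatorname{Area}(z)=\frac12\oint(z_1dz_2-z_2dz_1)$.

\medskip
\textit{Step 2: the perturbation.} For a small absolute constant $c_0$ and any $J$, the closed curve
\[
Z(a)=c_0\eps\sum_{j=1}^J2^{-j}\big(\cos(2\pi4^ja),\sin(2\pi4^ja)\big),\qquad1\leq a\leq2,
\]
satisfies
\[
|Z|\leq\eps,\qquad|Z(a)-Z(b)|\leq\eps|a-b|^{1/2},\qquad\operatorname{Area}(Z)=\pi c_0^2\eps^2J.
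\]
Fix $\mathbf w\in\RR^k$ with distinct entries and zero sum. For $1\leq a\leq2$, put
\[
y^a=e_{\sqrt\delta Z(a)},\qquad v^a=v_{\sqrt\delta Z(a)},\qquad m^a=m^0+a\delta\mathbf w,\qquad\Gamma^a_s=\sum_im_i^a\delta_{x_i(s)+y_i^a(s)}.
\]
Let $\Kk$ be the compact set of all the measures $\Gamma^a_s$.

For $\mu$ near $\Gamma$ and a determination $s$ of its phase, we evaluate $v^a$ at $(s,y(\mu))$, and we set $\Delta^a=W^2(\mu,\Gamma_s^a)$. Then
\begin{equation}\label{Delta}
C^{-1}\Delta^a\leq|y-y^a(s)|^2+|m-m^a|+p\leq C\Delta^a.
\end{equation}
For the first inequality, move each particle to the nearest $\bar x_i$, and then correct the masses and the positions. For the second, note that $y$ and $\sqrt p$ are Lipschitz, while $m$ is $C^{1,1}$ on $\HH$ and has zero gradient at $\Gamma_s^a$. Observe that $|m-m^a|$ is not squared in \eqref{Delta}.

We claim that, for all $a,b$ and any two determinations of the phase of $\mu$, one used for $a$ and the other for $b$,
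\begin{equation}\label{compat}
|v^a-v^b|\leq C_3\eps(\Delta^a+\Delta^b).
\end{equation}
Suppose first that the determinations agree modulo $T_1$. Then
\[
\delta|Z(a)-Z(b)|^2\leq C\eps^2|m^a-m^b|\leq C\eps^2(\Delta^a+\Delta^b),
\]
and \eqref{compat} follows from \eqref{vdiff} and \eqref{Delta}. Otherwise, the two vectors $m$ differ by a nontrivial permutation that preserves $m^0$. This permutation moves the segment $\{m^a\}$ to a distance at least $\delta/C$ from itself. Hence $\Delta^a+\Delta^b\geq\delta/C$, and we use the bound $|v^a|\leq C\eps(\Delta^a+\delta)$.

Let $\chi\in\Cc$ be a fixed nonnegative cutoff potential, equal to $1$ near $\Gamma$ and supported where these coordinates are defined. Put
\[
g_+=\chi\min(v^a+C_3\eps\Delta^a),\qquad g_-=\chi\max(v^a-C_3\eps\Delta^a),
\]
where the extrema are over $a$ and over the determinations. By \eqref{compat}, $g_-\leq g_+$. Locally, $\Delta^a$ is an infimum of the functions $\|X-Y_{\theta(X)}\|^2$, where $Y$ represents $\Gamma^a$. So it is $C$-Lipschitz and $C$-semiconcave. It follows that $g_+$ is $C\eps$-semiconcave and $g_-$ is $C\eps$-semiconvex. Lemma \ref{lem:pot} gives $V_1$ between them, with $\|V_1\|\leq C\eps$. Near $\Gamma$,
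\begin{equation}\label{V1}
|V_1-v^a|\leq C_3\eps\Delta^a\quad\text{for every $a$ and every determination.}
\end{equation}
We set $V=V_1+C_4\eps D_\Kk$, with a large constant $C_4$. Then $\|V\|\leq C\eps$. Also, $V\geq\eps D_\Gamma-o(1)$ everywhere, and $V=o(1)$ on $\Gamma$. Bounded subsets of $\Cc$ are precompact for uniform convergence. So Lemma \ref{lem:basic} shows that the ground states of $F+V$ become arbitrarily close to $\Gamma$ as $\delta\to0$.

\medskip
\textit{Step 3: short loops gain nothing.} Suppose that, for a sequence $\delta\to0$, the potential $F+V$ has a null loop $\eta$ with duration in $[1,T]$. It is a ground state close to $\Gamma$, and its phase increases by a multiple of $T_0$. Repeat it $T_1/T_0$ times, so that $y$ and $m$ are periodic. The duration is now at most $CT$.

Let $\mathcal M$ be the union of the images of the segment $\{m^a\}$ under the powers of $\pi$. As in \eqref{Delta}, $\operatorname{dist}(m,\mathcal M)\leq CD_\Kk$. Consider a time at which this distance is smallest. Choose $a$, and the determination of the phase along $\eta$, so that the distance equals $|m-m^a|$ at that time. By \eqref{Epq}, at all times,
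\[
|m-m^a|\leq CD_\Kk+C\int p\,ds.
\]
Together with \eqref{Delta}, this gives
\begin{equation}\label{frozen}
\int\Delta^a\leq C\int|y-y^a|^2+C\int D_\Kk+CT\int p.
\end{equation}
By \eqref{expand}, \eqref{Epq} and (N2),
\[
\Aa_{F+V}(\eta)\geq\tfrac12Q(y)-o(1)\|y\|_{H^1}^2+\kappa\int p-o(1)\int(p+q)+\int\sigma V.
\]
We have $\sigma=1+o(1)$, $p+q+|v^a|\leq C(\Delta^a+\delta)$, and $\|y\|^2_{H^1}\leq2\|y-y^a\|^2_{H^1}+CT\delta$. Using \eqref{V1}, \eqref{square} and (N1), we obtain for small $\delta$
\[
\Aa_{F+V}(\eta)\geq\frac\kappa4\|y-y^a\|_{H^1}^2+\kappa\int p+\frac{C_4\eps}2\int D_\Kk-3C_3\eps\int\Delta^a-o(\delta).
\]
By \eqref{frozen}, the positive terms absorb the term with $\Delta^a$, provided that $C_4$ is large and $\eps T$ is small. Since $\eta$ is null and has duration at least $1$,
\begin{equation}\label{Hup}
\bar H(F+V)\leq o(\delta).
\end{equation}

\medskip
\textit{Step 4: a long loop gains the area.} We define a loop $\eta$ by \eqref{param}, for $0\leq s\leq(n+1)T_1$. Let
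\[
a(s)=\min\{1+s/(nT_1),2\},\qquad y(s)=y^{a(s)}(s),\qquad\sigma=\sigma^*.
\]
The function $y$ is periodic, because $Z(1)=Z(2)$. For $s=jT_1$ with $0\leq j\leq n$, let $\nu_s=\sum_im_i^{a(s)}\delta_{x_i(s)}$. In each of the first $n$ periods, a mass at most $C\delta/n$ travels between the atoms with bounded speed, and the rest follows the atoms. In the last period, a mass at most $C\delta$ travels back and restores the masses $m^1$.

Here $E\leq C\delta$ and $u=O(\sqrt\delta)$, so the error in \eqref{expand} is $o(\delta)$, and $\Aa_F(\bar\Gamma)=\frac12Q(y)+o(\delta)$. The numbers $\int_0^{T_1}\Ll_s(x_i,\dot x_i)\,ds$ are all equal, because by (N2) none of them is below their weighted mean. Hence only the traveling mass contributes to the linear term in \eqref{expand}. This term is at most $C\delta$.

In the first $n$ periods, $\eta_{t(s)}$ differs from $\Gamma_s^{a(s)}$ by at most $C\delta/n$ in total variation. In particular, its phase and displacement are $s+O(\delta)$ and $y(s)+O(\delta)$. By \eqref{V1},
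\[
V(\eta_{t(s)})\leq v^{a(s)}(s,y(s))+C\delta/n+o(\delta).
\]
In the last period, the same holds with $C\delta$ in place of $C\delta/n$. Adding these estimates and using \eqref{area}, we find
\[
\Aa_{F+V}(\eta)\leq\delta\Big(-\Omega\operatorname{Area}(Z)+\frac Cn\int_1^2|Z'|^2da+C\Big)+o(\delta).
\]
Choose $J$, and then $n$, so that the expression in parentheses is at most $-2$. Then
\[
\bar H(F+V)\geq\frac{\delta}{2(n+1)T_1}
\]
for small $\delta$. This contradicts \eqref{Hup}. Hence, for small $\delta$, the potential $F+V$ has no null loop with duration in $[1,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Let $\mathcal Z_n$ be the set of $F\in\Cc$ that have a ground state $\eta$, represented by $X$, with
\[
\eta_0=\eta_T\ \text{for some}\ T\in[1,n],\qquad\|\dot X_0\|\geq1/n,\qquad W(\eta_0,\Pp_1)\geq1/n.
\]
By Lemmas \ref{lem:graph} and \ref{lem:basic} i), every $F$ for which the conclusion fails lies in some $\mathcal Z_n$. By Lemma \ref{lem:basic} ii), $\mathcal Z_n$ contains the uniform limits of its bounded sequences. In particular, $\mathcal Z_n\cap\Ee$ is closed. It remains to show that it has empty interior in $\Ee$.

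Suppose not. By Propositions \ref{prp:close} and \ref{prp:smooth}, the interior contains a smooth $F$ whose only ground state is a nondegenerate finite orbit $\Gamma$. Adding a constant, we may assume that $\bar H(F)=0$. Since $F\in\mathcal Z_n$, the orbit $\Gamma$ is not at rest and has at least two atoms. For some $r>0$, we have $F+V\in\mathcal Z_n$ for all smooth $V$ with $\|V\|\leq r$. By Lemma \ref{lem:pot} iii), the same is true for all $V\in\Cc$ with $\|V\|\leq r$. This contradicts Proposition \ref{prp:destroy} with $T=n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mane}]
We have $F_0(\mu)=|\int e^{2\pi ix_1}d\mu|^2\geq0$. Let $\beta=\sup|F-F_0|$. The uniform measure, translated with velocity $-c$, is a loop with mean action at most $-|c|^2/2+\beta$. A state at rest has mean action at least $-\beta$. A single point mass has mean action at least $1-|c|^2/2-\beta$. Both bounds exceed the first one, so neither kind of loop is null. We conclude by Theorem \ref{thm:generic}.
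\end{proof}

\end{document}
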